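\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{exa}{Example}
\newtheorem{question}{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pot}{Pot}
\DeclareMathOperator{\wid}{wd}

\begin{document}

\title{On the potency of rank methods for noncommutative circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every linear map from noncommutative polynomials of degree at most $d$ in $n$ variables to matrices attains a third of its maximal rank on a polynomial with a noncommutative circuit of size $n^4d^{O(1)}$. The same holds for multilinear polynomials and syntactically multilinear circuits. For the Hurwitz problem on sums of squares, the best lower bound that a rank method can give has order exactly $n$.
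\end{abstract}

\section*{Introduction}

A \emph{rank method} on a finite dimensional vector space $H$ over an infinite field $K$ is a linear map $\varphi$ from $H$ to a space of matrices, of any size. We write
\[
\rk\varphi:=\max\{\rank\varphi(f)\mid f\in H\}.
\]
If $\varphi$ has rank at most $r$ on a subset $X\subset H$, then $f$ is not a sum of fewer than $\rank\varphi(f)/r$ elements of $X$. The \emph{potency} $\Pot(X)$ is the supremum of the bounds obtained in this way, cf.\ \cite{GMOW}. Thus $\Pot(X)\le c$ means that for every rank method $\varphi$ there is a $g\in X$ with $\rank\varphi(g)\ge \rk\varphi/c$.

Efremenko, Garg, Oliveira and Wigderson \cite{EGOW} bounded the potency for tensor rank and Waring rank, and proposed to extend such barriers to other models of computation. Their bounds are refined in \cite{GMOW}, \cite{Bu} and \cite{Lo}, and complex projective $2$-designs are treated in \cite{Re}. In degree $d$ the barriers for tensor rank and Waring rank are about $n^{\lfloor d/2\rfloor}$, so they leave room for exponential lower bounds on circuits.

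Nisan \cite{Ni} proved an exponential lower bound for noncommutative branching programs by a rank method. We ask whether some rank method does the same for noncommutative circuits. For the matrices that come from a partition of the positions in a word, the answer is known to be negative \cite{LMS}. Likewise, the matrices that come from a partition of the variables can all have full rank on a small multilinear circuit \cite{Ra06}, \cite{RY}. These results do not apply to shifted partial derivatives, Koszul flattenings, or other linear maps.

Our main result, Theorem \ref{main}, answers the question for all linear maps: noncommutative circuits of size $O(n^4d^{71})$ have potency at most $3$, and so do syntactically multilinear circuits of polynomial size. In characteristic zero, Corollary \ref{nonlinear} replaces $3$ by any constant greater than $1$, and allows the entries of the matrix to be polynomials of bounded degree. Raz \cite{Ra26} has recently found explicit polynomials that need noncommutative circuits of size $n^{\Omega(d)}$. It follows that neither his bound nor any other superpolynomial bound can be certified by a constant factor gap in the rank of such a matrix.

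The proof rests on Theorem \ref{chain}, which bounds the potency of tensors that split as a product in one of several prescribed ways. This also settles the power of rank methods for the sum-of-squares problem of Hrube\v s, Wigderson and Yehudayoff \cite{HWY}, up to a constant factor (Corollary \ref{hurwitz}). All proofs use only linear algebra.

\section{Split tensors}\label{split}

We regard a matrix as a bilinear form. A \emph{$c$-restriction} of a rank method $\varphi$ is its restriction to a pair of subspaces, of row vectors and of column vectors, each of codimension at most $c$. It lowers $\rk\varphi$ by at most $2c$.

We shall often expand a matrix around a point where it has the block form $\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. If $M$ is a matrix of power series with this constant term, then $M_{11}$ is invertible, and over the field of fractions
\begin{equation}\label{schur}
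\rank M=r+\rank\bigl(M_{22}-M_{21}M_{11}^{-1}M_{12}\bigr).
\end{equation}
The first lemma is classical, cf.\ \cite{Fl}. The second is the greedy argument used to approximate the rank of a space of matrices, cf.\ \cite{BJP}.

\begin{lem}\label{first}
Let $\varphi$ be a rank method on $H$, let $f\in H$, and let $\varphi'$ be the restriction of $\varphi$ to the left and right kernels of $\varphi(f)$. For every $g\in H$ and all but finitely many $t\in K$,
\[
\rank\varphi(f+tg)\ge\rank\varphi(f)+\rank\varphi'(g).
\]
In particular, if $\rank\varphi(f)=\rk\varphi$, then every $\varphi(g)$ maps the kernel of $\varphi(f)$ into the image of $\varphi(f)$.
\end{lem}

\begin{proof}
For $M=\varphi(f+tg)$, the last matrix in (\ref{schur}) is $t\varphi'(g)+O(t^2)$.
\end{proof}

\begin{lem}\label{greedy}
Let $c$ be an integer. If $\Pot(X)\le c$, then the set of linear combinations of at most $c$ elements of $X$ has potency at most $3$.
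\end{lem}

\begin{proof}
Let $N=\rk\varphi$ and suppose that $\rank\varphi(f)<N/3$. Then $\rk\varphi'>N/3$, so $\rank\varphi'(g)>N/(3c)$ for some $g\in X$. By Lemma \ref{first}, adding a multiple of $g$ to $f$ raises the rank by more than $N/(3c)$. Starting from $f=0$, we reach rank $N/3$ in at most $c$ steps.
\end{proof}

Now let $H=V_1\otimes\cdots\otimes V_\nu$. For $S\subset\{1,\ldots,\nu\}$ we write $S^c$ for the complement and $V_S:=\bigotimes_{i\in S}V_i$.

\begin{defn}
A tensor \emph{splits along $S$} if it equals $a\otimes b$ with $a\in V_S$ and $b\in V_{S^c}$. The \emph{width} $\wid_S(\varphi)$ of a rank method is the least $\rho$ such that
\[
\varphi(a\otimes b)=R(b)\,Q(a)\qquad(a\in V_S,\ b\in V_{S^c}),
\]
where $R$ and $Q$ are matrices of linear forms, $R$ with $\rho$ columns and $Q$ with $\rho$ rows.
\end{defn}

The order of the two factors matters: $\wid_S(\varphi)$ and $\wid_{S^c}(\varphi)$ may be very different. The width is itself the rank of a matrix. It is the array of coefficients of $\varphi$, with the column index and the indices in $S$ on one side, and the remaining indices on the other. Hence the width is subadditive and does not increase under restriction. Moving an index to the other side multiplies the rank by at most its range, so
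\begin{equation}\label{move}
\wid_{S'}(\varphi)\le\wid_S(\varphi)\prod_{i\in S\triangle S'}\dim V_i .
\end{equation}

As in \cite{EGOW} and \cite{GMOW}, a bound on the rank gives a factorisation through a Taylor expansion.

\begin{lem}\label{taylor}
Suppose that $\varphi$ has rank at most $r$ on all tensors that split along $S$. Then some $r$-restriction of $\varphi$ is a sum $F+G$ with $\wid_S(F)\le r$ and $\wid_{S^c}(G)\le r$.
\end{lem}

\begin{proof}
Choose $a_0\otimes b_0$ on which $\varphi$ has the largest rank among the tensors that split along $S$, and put $\varphi(a_0\otimes b_0)$ in block form. For $M=\varphi((a_0+sa)\otimes(b_0+tb))$, formula (\ref{schur}) gives $M_{22}=M_{21}M_{11}^{-1}M_{12}$. The blocks $M_{21}$ and $M_{12}$ have no constant term, so the coefficient of $st$ is
\[
\varphi_{22}(a\otimes b)=\varphi_{21}(a_0\otimes b)\,\varphi_{12}(a\otimes b_0)+\varphi_{21}(a\otimes b_0)\,\varphi_{12}(a_0\otimes b).\qedhere
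\]
\end{proof}

The key point is that a rank method that has small width in both orders is almost zero.

\begin{lem}\label{both}
If $\wid_S(F)\le\rho$ and $\wid_{S^c}(F)\le\rho$, then some $4\rho$-restriction of $F$ is zero.
\end{lem}

\begin{proof}
Write
\[
F(a\otimes b)=R(b)Q(a)=R'(a)Q'(b),
\]
where the first product factors through a space $E$ of dimension $e=\wid_S(F)$ and the second through a space of dimension at most $\rho$. We claim that, for every integer $\lambda\ge1$, some $\lambda e$-restriction of $F$ has width at most $\rho/\lambda^2$ along $S$.

Choose $a_1,\ldots,a_\lambda\in V_S$ so that the map
\[
v\mapsto (Q(a_1)v,\ldots,Q(a_\lambda)v)\in E^\lambda
\]
has maximal rank. Its kernel $Z$ has codimension at most $\lambda e$. Let $E_0\subset E$ be the span of all $Q(a)v$ with $a\in V_S$ and $v\in Z$. The map depends linearly on $(a_1,\ldots,a_\lambda)$. Lemma \ref{first}, applied with a tuple that has a single nonzero entry, shows that its image contains $E_0^\lambda$.

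In the same way we find $b_1,\ldots,b_\lambda\in V_{S^c}$ and a space $Z'$ of row vectors of codimension at most $\lambda e$ with the following property. If $E_1\subset E^*$ is the span of all $uR(b)$ with $b\in V_{S^c}$ and $u\in Z'$, then the image of $u\mapsto(uR(b_1),\ldots,uR(b_\lambda))$ contains $E_1^\lambda$.

Let $p$ be the rank of the pairing $E_1\times E_0\to K$. The restriction of $F$ to $Z'\times Z$ has width at most $p$ along $S$. Choose $\xi_1,\ldots,\xi_p\in E_0$ and $\eta_1,\ldots,\eta_p\in E_1$ with $\eta_\beta(\xi_\alpha)=\delta_{\alpha\beta}$. By the two statements on images, there are column vectors $v_{j\alpha}$ and row vectors $u_{l\beta}$ with
\[
Q(a_i)v_{j\alpha}=\delta_{ij}\xi_\alpha,\qquad u_{l\beta}R(b_k)=\delta_{kl}\eta_\beta\qquad(1\le i,j,k,l\le\lambda).
\]
Therefore
\[
\bigl(u_{l\beta}R'(a_i)\bigr)\bigl(Q'(b_k)v_{j\alpha}\bigr)=u_{l\beta}R(b_k)Q(a_i)v_{j\alpha}=\delta_{ij}\delta_{kl}\delta_{\alpha\beta}.
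\]
With rows indexed by $(i,l,\beta)$ and columns by $(j,k,\alpha)$, this factors the identity matrix of size $\lambda^2p$ through a space of dimension at most $\rho$. So $p\le\rho/\lambda^2$, as claimed.

Apply the claim successively with $\lambda=2,4,8,\ldots$. The width along $S^c$ stays at most $\rho$. After $i$ steps the width along $S$ is at most $\rho/4^i$, and so it is eventually zero. The total codimension on each side is at most $\sum_{i\ge0}2^{i+1}\rho/4^i=4\rho$.
\end{proof}

\begin{thm}\label{chain}
Let $S_0,\ldots,S_\ell$ be subsets of $\{1,\ldots,\nu\}$ with $S_\ell=S_0^c$, and let $X$ be the set of tensors that split along at least one of them. Then
\[
\Pot(X)\le 26\,(c_1+\cdots+c_\ell),\qquad\text{where}\quad c_j:=\prod_{i\in S_{j-1}\triangle S_j}\bigl\lceil\sqrt{\dim V_i}\,\bigr\rceil .
\]
\end{thm}

\begin{proof}
Let $\varphi$ have rank at most $r$ on $X$. Composing $\varphi$ with surjections onto the factors $V_i$ affects neither this hypothesis nor $\rk\varphi$. We may therefore assume that $V_i=V_i'\otimes V_i''$, where both halves have the dimension that appears in the definition of $c_j$.

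By Lemma \ref{taylor}, after an $\ell r$-restriction we have
\[
\varphi=F_j+G_j,\qquad \wid_{S_j}(F_j)\le r,\qquad\wid_{S_j^c}(G_j)\le r
\]
for $0\le j<\ell$. Since $S_\ell=S_0^c$, the same holds for $j=\ell$ with $F_\ell:=G_0$ and $G_\ell:=F_0$. For $1\le j\le\ell$, put
\[
D_j:=F_{j-1}-F_j=G_j-G_{j-1}.
\]
Regard $H$ as the tensor product of the $2\nu$ halves. Let $T_j$ consist of both halves of $V_i$ for $i\in S_{j-1}\cap S_j$, and of $V_i'$ for $i\in S_{j-1}\triangle S_j$. It differs from each of $S_{j-1}$ and $S_j$ by one half of every factor in $S_{j-1}\triangle S_j$. By (\ref{move}), the two expressions for $D_j$ give
\[
\wid_{T_j}(D_j)\le 2rc_j\qquad\text{and}\qquad\wid_{T_j^c}(D_j)\le 2rc_j .
\]
By Lemma \ref{both}, a further $8rc_j$-restriction makes $D_j$ zero.

When this has been done for all $j$, we have $F_0=F_\ell=G_0$. Thus $F_0$ has width at most $r$ along both $S_0$ and $S_0^c$, and a last $4r$-restriction makes $F_0$, $G_0$ and $\varphi$ zero. For the original rank method we conclude that
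\[
\rk\varphi\le 2r\Bigl(\ell+8\sum c_j+4\Bigr)\le 26\,r\sum c_j .\qedhere
\]
\end{proof}

\begin{exa}
For tensors of slice rank one in $K^n\otimes K^n\otimes K^n$, the sequence $\{1\},\{1,2\},\{2\},\{2,3\}$ shows that the potency is at most $78\lceil\sqrt n\,\rceil$. The square root is necessary. Put $s=\lfloor\sqrt n\rfloor$, project to $K^{s^2}\otimes K^s\otimes K^s$, and read the result as an $s^2\times s^2$ matrix. This rank method has rank at most $s$ on tensors of slice rank one, so the potency is at least $s$.
\end{exa}

The Hurwitz problem asks for the least number of squares of bilinear forms whose sum is $(x_1^2+\cdots+x_n^2)(y_1^2+\cdots+y_n^2)$. By \cite{HWY}, a lower bound $n^{1+\varepsilon}$ over $\mathbb C$ implies an exponential lower bound for the noncommutative permanent. A general biquadratic form needs at least $(n+1)^2/4$ squares, by a dimension count. Rank methods do not see this.

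\begin{cor}\label{hurwitz}
Suppose that $\operatorname{char}K\ne2$. Let $X$ be the set of squares of bilinear forms in the space of forms of bidegree $(2,2)$ in $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$. Then
\[
n\le\Pot(X)\le104\,\lceil\sqrt n\,\rceil^2 .
\]
\end{cor}

\begin{proof}
For the lower bound, substitute a fixed nonzero vector for $y$ and take the matrix of the resulting quadratic form in $x$.

If $\varphi$ has rank at most $r$ on squares, then it has rank at most $2r$ on products of two bilinear forms. Let $V_1=V_3$ be the space of linear forms in $x$, and $V_2=V_4$ the space of linear forms in $y$. Multiplication maps $V_1\otimes\cdots\otimes V_4$ onto the forms of bidegree $(2,2)$. It takes tensors that split along $\{1,2\}$, $\{2,3\}$ or $\{3,4\}$ to products of two bilinear forms. Theorem \ref{chain} applies with $c_1=c_2=\lceil\sqrt n\,\rceil^2$.
\end{proof}

\section{Noncommutative circuits}\label{circuits}

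A circuit has variables and constants as inputs, and sum and product gates with two arguments. Its size is the number of gates. In a noncommutative circuit the arguments of a product are ordered. A circuit is \emph{syntactically multilinear} if at each product gate the two subcircuits have no variable in common.

By Theorem \ref{chain} and Lemma \ref{greedy}, a general tensor may be replaced by a short sum of products of two smaller tensors, at the cost of a constant factor in the rank. We want to repeat this on the two factors. Treating each product separately would give circuits of quasipolynomial size, so we shall merge all the products into a bounded number of compositions.

Consider noncommuting variables $x_{i,a}$, with $1\le i\le d$ and $1\le a\le n$, and call $i$ the \emph{position} of $x_{i,a}$. A monomial is \emph{increasing} if its positions increase strictly from left to right. Let $A$ be the quotient of the free algebra by the ideal spanned by all other monomials. For an interval $B\subset\{1,\ldots,d\}$, possibly empty, the variables with position in $B$ generate a subalgebra $A_B$. As a vector space,
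\[
A_B=\bigotimes_{i\in B}\langle 1,x_{i,1},\ldots,x_{i,n}\rangle .
\]
Let $w$ be the least positive integer such that
\begin{equation}\label{w}
26\bigl(d\,\lceil\sqrt{n+1}\,\rceil+5\lceil\sqrt w\,\rceil\bigr)\le w .
\end{equation}
Then $w=O(d\sqrt n)$. Let $W=K^w$, with basis $e_1,\ldots,e_w$.

\begin{defn}
A \emph{shape} is a sequence $\sigma=(B_0,\ldots,B_k)$ of intervals in $\{1,\ldots,d\}$. Its \emph{length} is $|B_0|+\cdots+|B_k|$, and its tensor space is
\[
H_\sigma:=W\otimes A_{B_0}\otimes W\otimes A_{B_1}\otimes\cdots\otimes W\otimes A_{B_k}.
\]
The $k+1$ factors $W$ are the \emph{legs} of $\sigma$.
\end{defn}

A tensor $T\in H_\sigma$ defines a map $(A^w)^k\to A^w$ that depends linearly on $T$. The tensor $e_{\alpha_0}\otimes p_0\otimes\cdots\otimes e_{\alpha_k}\otimes p_k$ sends $(h^1,\ldots,h^k)$ to the vector whose entry in place $\alpha_0$ is
\[
p_0\,h^1_{\alpha_1}\,p_1\cdots h^k_{\alpha_k}\,p_k
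\]
and whose other entries are zero. The \emph{size} of $T$ is the least size of a circuit, with $kw$ additional inputs and $w$ outputs, that computes this map when it is evaluated in $A$. Let $s(\sigma)$ be the least $s$ such that the tensors of size at most $s$ have potency at most $3$ in $H_\sigma$.

As in the balancing of formulas and trees, cf.\ \cite{Br}, we alternately reduce the length and the number of legs.

\begin{lem}\label{step}
Let $\sigma$ be a shape of length $m\le d$. Consider the following two cases.
\begin{enumerate}
\item[(a)] $\sigma$ has at most $4$ legs and $m\ge3$. Let $s'$ be the maximum of $s(\tau)$ over the shapes $\tau$ with at most $5$ legs and length at most $3m/4$.
\item[(b)] $\sigma$ has $5$ legs. Let $s'$ be the maximum of $s(\tau)$ over the shapes $\tau$ with at most $4$ legs and length at most $m$.
\end{enumerate}
In both cases $s(\sigma)+w\le 2^{13}(s'+w)$.
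\end{lem}

\begin{proof}
Arrange the tensor factors of $H_\sigma$ on a circle, in their given order. They are the legs and the $m$ positions. In case (a) we mark the positions, and in case (b) the legs. Let $\mu\ge3$ be the number of marked factors.

Let $S_0$ be an arc with $\lfloor\mu/2\rfloor$ marked factors. We turn it into $S_0^c$ one factor at a time, adding the factors of $S_0^c$ at the front and removing those of $S_0$ at the rear. We do this so that additions and removals of marked factors alternate, beginning with an addition. Every arc $S_j$ in the resulting sequence, and its complement, then contains at most $\lfloor\mu/2\rfloor+1$ marked factors. Each factor changes side exactly once. By Theorem \ref{chain} and (\ref{w}), the set $X$ of tensors that split along some $S_j$ satisfies
\begin{equation}\label{potw}
\Pot(X)\le w .
\end{equation}

The ends of an arc are two of the gaps between consecutive factors. Each interval $B_i$ accounts for $|B_i|+1$ gaps, including those at its two ends. Put $q=\max(1,\lceil m/12\rceil)$, and divide the gaps of $B_i$ into $\lfloor|B_i|/q\rfloor+1$ \emph{runs} of at most $q$ consecutive gaps. There are at most $12+5=17$ runs, and so at most $136$ pairs of runs. The two ends of $S_j$ lie in different runs. In case (b) this holds because there are legs on both sides. In case (a) there are at least $m/2-1\ge m/12>q-1$ positions on both sides.

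Let $P$ and $P'$ be the runs that contain the ends of some $S_j$, with $P$ before $P'$ in the linear order of the factors. We define two shapes.
\begin{itemize}
\item The inner shape $\tau_{\rm in}$ consists of a new leg, followed by the factors between the first gap of $P$ and the last gap of $P'$.
\item The outer shape $\tau_{\rm out}$ consists of the factors before the last gap of $P$, then a new leg, and then the factors after the first gap of $P'$.
\end{itemize}
Each has length at most $m$, and is obtained from one of $S_j$, $S_j^c$ by adding a leg and at most $2(q-1)$ positions. In case (b) each has at most $4$ legs. In case (a) each has at most $5$ legs, and length at most
\[
\lfloor m/2\rfloor+1+2(q-1)\le 3m/4 .
\]
Indeed, $q=1$ when $3\le m\le12$, and otherwise the left side is at most $2m/3+1$. So in both cases $s(\tau_{\rm in})\le s'$ and $s(\tau_{\rm out})\le s'$.

There is a bilinear map
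\[
\beta:H_{\tau_{\rm out}}\times H_{\tau_{\rm in}}\to H_\sigma .
\]
It inserts the inner tensor at the new leg of the outer one, and contracts the two new legs by $e_\alpha\otimes e_{\alpha'}\mapsto\delta_{\alpha\alpha'}$. It then multiplies, in $A_{B_i}$, the adjacent terms that come from the same interval $B_i$. The map $(A^w)^k\to A^w$ defined by $\beta(T,T')$ is obtained by substituting the map of $T'$ into one argument of the map of $T$. Hence the size of $\beta(T,T')$ is at most the sum of the sizes of $T$ and $T'$.

We claim that every sum of at most $w$ tensors, each of which splits along some arc with ends in $P$ and $P'$, is a single value of $\beta$. Write the sum as $\sum_\alpha g_\alpha\otimes g'_\alpha$, where $g_\alpha$ involves the first leg of $\sigma$. Extend $g_\alpha$ to $T_\alpha\in H_{\tau_{\rm out}}$ and $g'_\alpha$ to $T'_\alpha\in H_{\tau_{\rm in}}$, by putting $e_\alpha$ on the new leg and $1$ at every additional position. Then
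\[
\beta(T_\alpha,T'_{\alpha'})=\delta_{\alpha\alpha'}\;g_\alpha\otimes g'_\alpha ,
\]
so the sum is $\beta(\sum T_\alpha,\sum T'_\alpha)$.

Now let $\varphi$ be a rank method on $H_\sigma$ with $\rk\varphi=N$. By (\ref{potw}) and Lemma \ref{greedy}, it has rank at least $N/3$ on a sum of at most $w$ elements of $X$. Group the terms by their pair of runs. On one of the groups $\varphi$ has rank at least $N/408$, and this group has the form $\beta(T,T')$.

The map $\varphi(\beta(\,\cdot\,,T'))$ is a rank method on $H_{\tau_{\rm out}}$. So we may replace $T$ by a tensor of size at most $s'$ and keep a third of the rank. We then do the same for $T'$. This shows that the tensors of size at most $2s'$ have potency at most $9\cdot408=3672$ in $H_\sigma$. By Lemma \ref{greedy} once more, $s(\sigma)\le3672\,(2s'+2w)$, and the lemma follows.
\end{proof}

\begin{thm}\label{main}
Let $K$ be an infinite field.
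\begin{enumerate}
\item[(i)] Let $\varphi$ be a rank method on the noncommutative polynomials of degree at most $d$ in $n$ variables. There is such a polynomial $f$, with a noncommutative circuit of size $O(n^4d^{71})$, for which
\[
\rank\varphi(f)\ge\tfrac13\rk\varphi .
\]
\item[(ii)] Let $\varphi$ be a rank method on the multilinear polynomials in $d$ commuting variables. The same inequality holds for a polynomial $f$ with a syntactically multilinear circuit of size $O(d^{71})$.
\end{enumerate}
The implied constants are absolute.
\end{thm}

\begin{proof}
Suppose that a shape has length at most $2$ and at most $4$ legs. Computing monomial by monomial, we see that all its tensors have size $O(n^2w^4)=O(n^4d^4)$.

Start from the shape $\sigma$ with one leg and $B_0=\{1,\ldots,d\}$, for which $H_\sigma=W\otimes A$. We reach the small shapes by at most $\log_{4/3}d$ applications of Lemma \ref{step}(a), each followed by at most one application of Lemma \ref{step}(b). Since $26/\log_2(4/3)<63$, we get
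\[
s(\sigma)=O(n^4d^{67}).
\]
Let $\psi$ be a rank method on $A$, and apply it to the first coordinate of $W\otimes A$. We obtain a circuit of this size whose value $g\in A$ satisfies $\rank\psi(g)\ge\frac13\rk\psi$.

Identify $A$ with the span of the increasing monomials in the free algebra. Then $g$ is the increasing part of the polynomial computed by the circuit. We extract this part by the usual splitting of gates, cf.\ \cite{HWY}. For a gate $u$, let $u_0\in K$ be its constant term. Let $u_{ij}$ be the sum of its increasing terms with first position $i$ and last position $j$. These parts are additive, and
\[
(uv)_{ij}=u_0v_{ij}+u_{ij}v_0+\sum_{i\le k<l\le j}u_{ik}\,v_{lj}.
\]
With the constant terms taken as inputs, this gives a circuit of size $O(n^4d^{71})$ that computes $g$ in the free algebra. The subcircuit for $u_{ij}$ involves only positions between $i$ and $j$, so the circuit is syntactically multilinear.

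The substitution $x_{i,a}\mapsto x_a$ gives a linear surjection $\pi$ from the span of the increasing monomials onto the space in (i). Take $\psi=\varphi\circ\pi$ and $f=\pi(g)$. For (ii), take $n=1$ and let the variables commute.
\end{proof}

\begin{rmk}
We have not tried to optimise the exponents. Homogeneous components can be extracted at the cost of a factor $O(d^2)$, so the theorem also holds, with this extra factor, for homogeneous noncommutative polynomials. Circuits cannot be replaced by branching programs or by skew circuits in (i), since rank methods do prove exponential lower bounds for these models \cite{Ni}, \cite{LMS}.
\end{rmk}

Theorem \ref{main} leaves open the use of a gap smaller than a factor $3$. It also leaves open the use of matrices that depend nonlinearly on $f$, such as those of \cite{DM}. To treat these we use the higher terms of the Taylor expansion, in the manner of \cite{BJP} and \cite{BBJP}.

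\begin{cor}\label{nonlinear}
Let $\operatorname{char}K=0$, let $k\ge1$ and let $0<\varepsilon<1$. Let $\Phi$ be a matrix whose entries are polynomial functions of degree at most $k$ on one of the spaces in Theorem \ref{main}, and let $N$ be its maximal rank. Then
\[
\rank\Phi(f)\ge(1-\varepsilon)N
\]
for some $f$ with a circuit of the same kind as in that theorem, whose size is larger by a factor at most $2^{O(k/\varepsilon)}$.
\end{cor}

\begin{proof}
Let $X$ be the set of polynomials with a circuit as in Theorem \ref{main}, so that $\Pot(X)\le3$. Put $J=\lfloor2k/\varepsilon\rfloor$. Suppose that $\Phi(f)$ has rank $N-e$ with $e>\varepsilon N$, and put $\Phi(f)$ in block form. For $M=\Phi(f+y)$, write the last matrix in (\ref{schur}) as
\[
\Sigma(y)=\Sigma_1(y)+\Sigma_2(y)+\cdots,
\]
where $\Sigma_j$ is homogeneous of degree $j$.

Choose $y$ with $\rank\Phi(f+y)=N$. The matrix $\Sigma(ty)$ over $K[[t]]$ has rank $e$. Up to a unit, each of its $e\times e$ minors is an $N\times N$ minor of $\Phi(f+ty)$, which is a polynomial in $t$ of degree at most $kN$. So the exponents of its $e$ nonzero elementary divisors have sum at most $kN$, and at least $e/2$ of them are at most $J$. The number of such exponents is at most the dimension of the sum of the column spaces of $\Sigma_1(y),\ldots,\Sigma_J(y)$. Hence
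\[
\rank\Sigma_j(y)\ge\frac{\varepsilon N}{2J}\qquad\text{for some }j\le J.
\]

Let $\widetilde\Sigma$ be the symmetric $j$-linear map with $\widetilde\Sigma(y,\ldots,y)=\Sigma_j(y)$ for all $y$. It is a rank method in each argument. Replacing the arguments one at a time, we find $g_1,\ldots,g_j\in X$ with
\[
\rank\widetilde\Sigma(g_1,\ldots,g_j)\ge3^{-j}\,\frac{\varepsilon N}{2J}.
\]
By polarisation, this matrix is a linear combination of the $2^j$ matrices $\Sigma_j(z)$, where $z$ runs over the sums of subsets of the $g_i$. For one such $z$ we therefore have $\rank\Sigma_j(z)\ge6^{-j}\varepsilon N/(2J)$.

If $\Sigma(tz)$ has rank $e'$, then it factors through $K[[t]]^{e'}$, so its coefficient $\Sigma_j(z)$ has rank at most $(j+1)e'$. By (\ref{schur}), for a suitable $t\in K$,
\[
\rank\Phi(f+tz)\ge\rank\Phi(f)+\frac{\varepsilon N}{2J(J+1)6^J}.
\]
Starting from $f=0$, we reach rank $(1-\varepsilon)N$ in $2^{O(k/\varepsilon)}$ steps. Each step adds a linear combination of at most $J$ elements of $X$.
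\end{proof}

The circuits in Corollary \ref{nonlinear} have polynomial size as long as $k/\varepsilon=O(\log nd)$. Some gap in the rank has to be assumed. Every polynomial function is the determinant of a matrix of affine forms \cite{Va}, so with $\varepsilon=0$ and $k=1$ one would cover every equation satisfied by small circuits.

\begin{question}
Does Theorem \ref{main}(ii) hold for syntactically multilinear branching programs of polynomial size?
\end{question}

For the matrices that come from partitions of the variables, this question is studied in \cite{Ku}. Our proof uses the fixed order of the positions to discard the terms in which the inner and the outer tensor use the same position. A branching program has to read its variables in many orders, so this step would need a different argument.

\end{document}
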